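# A three-term Weyl law for the capacity of channels with many receive antennas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Combes determined the capacity of a smooth channel with $n$ i.i.d. outputs, under peak and average constraints, up to $o(1)$. We determine it up to $O(n^{-3/2})$, in every input dimension. The $n^{-1/2}$ term is a universal constant times a weighted Fisher surface-to-volume ratio. The $n^{-1}$ term is given by integrals of curvature and skewness. The tilted Jeffreys prior misses the $n^{-1/2}$ term. We construct an input that attains the whole expansion, and show that all second-order optimal inputs have the same boundary layer. The expansion through order $n^{-1/2}$ is also proved for dependent outputs.

## 1. The problem and earlier results

An input $\theta$ in a $d$-dimensional set $\Theta$ produces $n$ i.i.d. outputs with density $p_\theta$. Let $I_n(w)$ be the mutual information, in nats, under the input law $w$. For a cost function $c$, put
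$$C_n(P)=\sup\Big\{I_n(w):\int c\,dw\le P\Big\},\qquad b_n=\frac d2\log\frac n{2\pi e}.$$
Let $g$ be the Fisher information. Extending Clarke and Barron [2], the main theorem of Yang and Combes [1] states that
$$C_n(P)=b_n+\log Z_0(\lambda^*)+o(1),\qquad Z_0(\lambda)=\int_\Theta e^{-\lambda(c-P)}\sqrt{\det g}\,d\theta. \tag{1}$$
Here $\lambda^*$ is the least $\lambda\ge0$ for which the normalized integrand, the *tilted Jeffreys prior*, meets the constraint. That prior attains (1). A rigorous extension to dependent outputs is left open in [1].

To my knowledge, (1) is the most precise capacity formula known for general smooth families. The closest other results are these.

- Xie and Barron [3] and Takeuchi and Barron [4] modify Jeffreys' prior near the boundary and obtain minimax redundancy or regret up to $o(1)$. The latter paper covers some non-i.i.d. families.
- Explicit upper and lower bounds are known for the binomial channel [5] and for Gaussian channels on balls [6].
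- For the peak-constrained **scalar Gaussian** channel, Fan, Zou, Gao and Wang [7] prove that the optimizers, seen from an endpoint, converge to a unique half-line equilibrium measure. Its excess mass governs the entire algebraic expansion of capacity. Related boundary analyses treat Sibson information for that channel [8] and the scalar Poisson channel [9].
- Higher-order expansions of predictive risk at interior points are classical [10, 11]. The interior calculation in Section 5 is of that type.

The half-line measure and the scalar Gaussian expansion are thus not new. I prove the facts I need about them and use no result of [7–9].

What is new is the expansion for **general smooth channels, in any dimension, with a cost constraint**, including its $n^{-1}$ coefficient. The universality of the boundary layer and the second-order law for dependent outputs are also new. Outputs may be discrete, continuous or mixed.

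## 2. Results

### Assumptions

- **(A1)** $\Theta$ is a compact connected $C^\infty$ manifold of dimension $d\ge1$, with possibly empty boundary. The cost $c$ is smooth and $P>\min c$.
- **(A2)** $p_\theta(y)>0$, and $\ell(\theta,y)=\log p_\theta(y)$ is $C^\infty$ in $\theta$ up to the boundary. For all $k,r$,
$$\sup_\theta \mathbb E_\theta\|\ell(\cdot,Y)-\ell(\theta,Y)\|_{C^k(\Theta)}^r<\infty.$$
- **(A3)** Distinct inputs give distinct output laws, and $g$ is positive definite.

These conditions ask for more smoothness than [1], and they exclude corners. Section 9 checks them for the channel models of [1].

### Geometry

Subscripts on $\ell$ denote derivatives in $\theta$, and repeated indices are summed. All geometric notions refer to the metric $g_{ij}=\mathbb E\,\ell_i\ell_j$.

Write $v$ for volume, $\sigma$ for boundary area, $\nu$ for the outward unit normal, and $\mathrm{Scal}$ for scalar curvature. The mean curvature $H$ of the boundary is normalized to equal $(d-1)/R$ for a Euclidean ball of radius $R$.

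Let $T_{ijk}=\mathbb E\,\ell_i\ell_j\ell_k$ be the skewness tensor. Let $N_{ij}$ be the part of $\ell_{ij}$ orthogonal to $1,\ell_1,\dots,\ell_d$ in $L^2(p_\theta)$. Then $\gamma^2=\mathbb E|N|^2$ is Efron's statistical curvature.

### Three universal constants

Let $\phi$ and $\Phi$ be the standard normal density and distribution function. For a measure $m\ge0$ on $[0,\infty)$, put
$$q=\phi*m,\qquad \psi=\log q,\qquad u=\phi*\psi.$$
Call $m$ a *profile* if $\sup_x m([x,x+1])<\infty$ and if $q-1$ and all its derivatives decay faster than every power at $+\infty$. Lebesgue measure on $[0,\infty)$ is a profile, with $q=\Phi$.

A profile is an *equilibrium* if
$$u\ge0\ \text{ on }[0,\infty),\qquad u=0\ \text{ on }\operatorname{supp}m. \tag{2}$$
An equilibrium exists (Lemma 4) and is unique (Section 7). Its $q$ defines
$$\kappa=\int_{\mathbb R}(q-\Phi)\,dy,\qquad \beta=\int_{\mathbb R}y(\Phi-q)\,dy,\qquad \zeta=\int_{\mathbb R}\frac{(q')^3}{q^2}\,dy.$$
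I do not have closed forms for these numbers.

### The input

Choose $\rho_0>0$ so that normal geodesics identify the $5\rho_0$-neighbourhood of the boundary with $\partial\Theta\times[0,5\rho_0)$. Put $\rho=\min\{\operatorname{dist}(\cdot,\partial\Theta),4\rho_0\}$. Near the boundary,
$$dv=\mathcal J(s,\rho)\,d\sigma(s)\,d\rho,\qquad \mathcal J(s,0)=1,\qquad \partial_\rho\mathcal J(s,0)=-H.$$

Let $\chi$ be a smooth function of $\rho$ with values in $[0,1]$, equal to $1$ for $\rho\le\rho_0$ and to $0$ for $\rho\ge2\rho_0$. Put $\epsilon=n^{-1/2}$. For a profile $m$, let $m_\epsilon(E)=\epsilon\,m(E/\epsilon)$. For smooth $V$, define
$$d\mu_0=(1-\chi)\,dv+\chi\,\mathcal J\,d\sigma(s)\,dm_\epsilon(\rho),\qquad \mu=e^{-V}\mu_0. \tag{3}$$

The input $w_n$ is $\mu$ normalized, where $m$ is the equilibrium, $V=\lambda_n(c-P)$, and $\lambda_n\ge0$ is the least value for which the constraint holds.

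### The theorems

With $V=\lambda(c-P)$, define functions of $\lambda$ by
$$Z_0=\int_\Theta e^{-V}dv,\qquad Z_1=\kappa\int_{\partial\Theta}e^{-V}d\sigma,$$
$$\begin{aligned}Z_2={}&\int_\Theta e^{-V}\Big(\frac{|\nabla V|^2}2+\frac{\mathrm{Scal}}2-\frac{\gamma^2}4-\frac{|T|^2}{24}\Big)dv\\&+\int_{\partial\Theta}e^{-V}\Big((1+\beta)H-\beta\,\partial_\nu V-\frac\zeta{24}T(\nu,\nu,\nu)\Big)d\sigma.\end{aligned}$$
Put $L_0=\log Z_0$, $L_1=Z_1/Z_0$ and $L_2=Z_2/Z_0-L_1^2/2$. In the statements below, these functions and their derivatives are evaluated at $\lambda^*$. Set
$$\xi=\begin{cases}-L_1'/L_0''&\text{if }\lambda^*>0,\\ \max\{0,-L_1'/L_0''\}&\text{if }\lambda^*=0\text{ and }L_0'=0,\\ 0&\text{if }\lambda^*=0\text{ and }L_0'>0.\end{cases}$$

**Theorem 1.** Under (A1)–(A3),
$$\boxed{\,C_n(P)=b_n+L_0+\frac{L_1}{\sqrt n}+\frac{L_2-\frac12L_0''\xi^2}{n}+O(n^{-3/2}).\,}$$
Moreover, $I_n(w_n)=C_n(P)-O(n^{-3/2})$. The order of the remainder in the boxed formula cannot be improved in general.

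**Theorem 2.** Assume also that $\partial\Theta\neq\emptyset$. Let $\kappa_0=-\int\Phi\log\Phi\approx0.903$.

(a) We have $\kappa\ge\kappa_0+1/(2\kappa_0)$. The tilted Jeffreys prior falls short of $C_n(P)$ by
$$(1-\kappa_0/\kappa)\,L_1\,n^{-1/2}+O(n^{-1}).$$

(b) Let $w_n'$ be any feasible inputs with $I_n(w_n')=C_n(P)-o(n^{-1/2})$. Let $m$ be the equilibrium. For all $F\in C(\Theta)$ and $f\in C_c([0,\infty))$,
$$\sqrt n\int F(\theta)f(\sqrt n\,\rho(\theta))\,dw_n'\ \longrightarrow\ \frac1{Z_0}\int_{\partial\Theta}Fe^{-\lambda^*(c-P)}d\sigma\int f\,dm.$$

(c) No feasible input independent of $n$ is within $o(n^{-1/2})$ of capacity.

For dependent outputs, let the joint densities $p^{(n)}_\theta$ be positive and $C^4$ in $\theta$. Let $g$ be a smooth metric. Let $K(\theta,\theta')$ be smooth, positive off the diagonal, and equal to $\frac12\operatorname{dist}^2+O(\operatorname{dist}^3)$. When the true input is $\theta$, define random functions $\Lambda$ and $G$ by
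$$\Lambda(\theta')=\log\frac{p^{(n)}_{\theta'}}{p^{(n)}_\theta}=-nK(\theta,\theta')+\sqrt n\,G(\theta'). \tag{4}$$

**Theorem 3.** Assume (A1) and the following.

- **(D1)** Every moment of $\|G\|_{C^4(\Theta)}$ is bounded uniformly in $n$ and $\theta$.
- **(D2)** The Fisher information of $p_\theta^{(n)}$ is $ng+o(\sqrt n)$, uniformly in $\theta$.
- **(D3)** For every sequence of inputs $\theta_n$ in a chart, all limit laws of $(\partial G(\theta_n),\partial^2G(\theta_n))$ are centered Gaussian.

Then $C_n(P)$ and $I_n(w_n)$ both equal $b_n+L_0+L_1n^{-1/2}+o(n^{-1/2})$.

Throughout the proofs, $C$ and $c_0$ are positive constants that may change from line to line.

## 3. The half-line

**Lemma 4.** An equilibrium profile exists.

*Proof.* **Construction.** Take a capacity-achieving input for the unit-noise Gaussian channel on $[0,L]$. By Smith's optimality conditions [12], the divergence from the output law given $x$ to the optimal output law is at most the capacity on $[0,L]$, with equality on the support. A suitable multiple $m^L$ of this input therefore satisfies $u^L\ge0$ on $[0,L]$ and $u^L=0$ on its support.

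For $x$ in the support,
$$q^L(y)\ge m^L([x-1,x+1])\,\phi(|y-x|+1).$$
Since $u^L(x)=0$, this gives $m^L([x-1,x+1])\le C$. Hence every unit interval has mass at most $C$.

Jensen's inequality gives $\phi*\phi*m^L\ge1$ on $[0,L]$. Together with the upper bound, this gives $m^L([x-C,x+C])\ge c_0$ for $x\in[0,L]$. In particular $|\log q^L(y)|\le C(1+y^2)$, uniformly in $L$.

Let $m$ be a vague subsequential limit as $L\to\infty$. By dominated convergence, $u^L\to u$ locally uniformly, so (2) holds. Also $c_0\le q\le C$ on $[0,\infty)$, and every derivative of $q$ is bounded.

**Decay.** Put $\eta=m-dx$, with $dx$ Lebesgue measure on $\mathbb R$, and $r=q-1=\phi*\eta$. Fix $0\le\vartheta\in C_c^\infty((1/2,3))$ equal to $1$ on $[1,2]$. For $R\ge1$ put $\vartheta_R=\vartheta(\cdot/R)$. By (2),
$$\int\psi\cdot\big(\phi*(\vartheta_R\eta)\big)\,dy=\int u\,\vartheta_R\,d\eta\le0.$$
The part of the left side outside $I_R=[R/4,4R]$ decays faster than every power of $R$.

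For $y\in I_R$, expand $\vartheta_R(x)$ about $y$ with remainder $O(R^{-J}|x-y|^J)$. Each integral $\int(x-y)^k\phi(x-y)\,d\eta(x)$ is a linear combination of $r(y),\dots,r^{(k)}(y)$. On $I_R$ we have $r\psi\ge c_0r^2$ and $|\psi|\le C|r|$. Thus, for every $J$,
$$\int_R^{2R}r^2\le \frac{C_J}R\sum_{j<J}\int_{I_R}|r^{(j)}|^2+C_JR^{1-J}. \tag{5}$$

Suppose that $\int_R^{2R}r^2=O(R^{-b})$. This holds for $b=-1$. We use the interpolation inequality
$$\|r^{(j)}\|_{L^2(I_R)}\le C\|r\|_{L^2(I_R)}^{1-j/k}\|r\|_{H^k(I_R)}^{j/k}.$$
Since $\|r\|^2_{H^k(I_R)}=O(R)$, taking $k$ large gives $\int_{I_R}|r^{(j)}|^2=O(R^{-b+1/2})$ for each $j$. Then (5), with $J$ large, improves $b$ to $b+\frac12$. So every $b$ is admissible, and Sobolev's inequality gives the pointwise decay of $r$ and its derivatives. ∎

We record some properties of an arbitrary profile. Since $q\to1$ and unit intervals have bounded mass, $m([x-C,x+C])\ge c_0$ for all $x\ge0$. Hence, with $y_-=\max(-y,0)$,
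$$c_0e^{-y_-^2}\le q(y)\le C,\qquad \frac1{q(y)}\int|x-y|^k\phi(x-y)\,dm(x)\le C_k(1+y_-)^k. \tag{6}$$
For the second bound, split the integral at $|x-y|=2(1+y_-)$.

Call a smooth function on $\mathbb R$ *tame* if it and all its derivatives grow at most polynomially at $-\infty$ and decay faster than every power at $+\infty$. By (6), the functions $\psi$, $u$ and $q_k:=q^{(k)}/q$ for $k\ge1$ are tame. For tame $f$ and every $k$,
$$|f(x+z)|\le C_k(1+x)^{-k}(1+|z|)^{C_k}\qquad(x\ge0,\ z\in\mathbb R). \tag{7}$$

From now on put
$$x=\rho(\theta)/\epsilon,\qquad \tau=(1+x)^{-2}.$$

**Lemma 5.** Let $m$ be any profile, with $\kappa$ and $\beta$ computed from its own $q$. For smooth $F$ and tame $f$,
$$\int F\,d\mu_0=\int F\,dv+\epsilon\kappa\int_{\partial\Theta}F\,d\sigma+\epsilon^2\beta\int_{\partial\Theta}(\partial_\nu F+HF)\,d\sigma+O(\epsilon^3),$$
$$\int Ff(x)\,d\mu_0=\epsilon\int_{\partial\Theta}F\,d\sigma\int f\,dm+O(\epsilon^2),\qquad \int\tau\,d\mu_0=O(\epsilon).$$

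*Proof.* The last two statements follow by substituting $\rho=\epsilon x$ in (3).

For the first, let $\varphi\in C_c^\infty(\mathbb R)$ and $\varphi_\epsilon(z)=\varphi(\epsilon z)$. Taylor's theorem gives
$$\varphi_\epsilon=\phi*(\varphi_\epsilon-\tfrac12\varphi_\epsilon'')+O\big(\epsilon^4(1+\epsilon|z|)^{-2}\big).$$
Since $q-\Phi$ is a Schwartz function,
$$\begin{aligned}\int\varphi\,dm_\epsilon-\int_0^\infty\varphi&=\epsilon\int(\varphi_\epsilon-\tfrac12\varphi_\epsilon'')(q-\Phi)+O(\epsilon^4)\\&=\epsilon\kappa\varphi(0)-\epsilon^2\beta\varphi'(0)+O(\epsilon^3).\end{aligned}$$
Apply this on each normal geodesic to a smooth extension of $\chi F\mathcal J$. ∎

## 4. Laplace expansion up to the boundary

Let $\mathbb P_\theta$ be the law of all $n$ outputs, and let $\mathbb P_\mu=\int\mathbb P_\theta\,d\mu$. We write $|\mu|$ for total mass, and use $D(\mathbb P\|Q)=\mathbb E_{\mathbb P}\log(d\mathbb P/dQ)$ also for unnormalized $Q$. All estimates hold for large $n$, uniformly in $\theta$ and in $V$ from a bounded subset of $C^\infty(\Theta)$.

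By (A2), Fubini's theorem and the fundamental theorem of calculus, expectations of polynomials in the increments and derivatives of $\ell$ may be differentiated under the integral. So (4) holds with $K(\theta,\theta')=D(p_\theta\|p_{\theta'})$, and $G$ is a normalized sum of centered i.i.d. functions. Rosenthal's inequality and Sobolev embedding show that
$$W=1+\|G\|_{C^4(\Theta)}$$
has uniformly bounded moments of all orders.

By (A3) and compactness, $K$ is comparable to $\operatorname{dist}^2$. Therefore, with $r=\operatorname{dist}(\theta,\theta')/\epsilon$,
$$-Cr^2-CWr\le\Lambda(\theta')\le-c_0r^2+CWr. \tag{8}$$

Write $X=\mathcal O(\delta)$ if $|X|\le C\delta W^C$. This implies that every $L^p$ norm of $X$, $p<\infty$, is $O(\delta)$.

Center a chart at $\theta$ with $g(0)=I$, obtained from a fixed finite atlas by an affine change. If $\rho(\theta)\le3\rho_0$, use boundary normal coordinates with first coordinate $\rho-\rho(\theta)$. In those coordinates $g_{1j}\equiv\delta_{1j}$.

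Let $e^\omega$ be the density of $e^{-V}v$ in the chart, so that $\omega(0)=-V(\theta)$. Subscripts on $\omega$, $V$ and $K(\theta,\cdot)$ denote derivatives at $0$. Let $S_i,S_{ij},S_{ijk}$ be the derivatives of $G$ at $0$, and put $S=(S_1,\dots,S_d)$. Define
$$\begin{aligned}A(h)&=\omega_ih_i+\tfrac12S_{ij}h_ih_j-\tfrac16K_{ijk}h_ih_jh_k,\\ B(h)&=\tfrac12\omega_{ij}h_ih_j+\tfrac16S_{ijk}h_ih_jh_k-\tfrac1{24}K_{ijkl}h_ih_jh_kh_l.\end{aligned}$$

For a polynomial $F(h)$, let $\overline F$ be its mean under $N(S,I)$. Let $\langle F\rangle$ be its mean under the probability measure
$$q(x+S_1)^{-1}\,\phi_d(h-S)\,m(x+dh_1)\,dh_2\cdots dh_d,$$
where $\phi_d$ is the standard normal density on $\mathbb R^d$. Expanding in Hermite polynomials of $h_1-S_1$ gives
$$\langle F\rangle=\overline F+\sum_{k\ge1}\frac{q_k(x+S_1)}{k!}\,\overline{\partial_1^kF}. \tag{9}$$

**Lemma 6.** For any profile,
$$\begin{aligned}\log\frac{d\mathbb P_\mu}{d\mathbb P_\theta}={}&\frac d2\log(2\pi\epsilon^2)-V(\theta)+\frac{|S|^2}2+\psi(x+S_1)\\&+\epsilon\langle A\rangle+\epsilon^2\Big(\langle B\rangle+\frac{\langle A^2\rangle-\langle A\rangle^2}2\Big)+\mathcal O(\epsilon^3).\end{aligned}$$

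*Proof.* The left side is $\log\int e^\Lambda d\mu$.

Suppose first that $W>\epsilon^{-1/10}$. We have $|\mu|\le C$, and a ball of radius $C\epsilon$ has $\mu$-mass at least $c_0\epsilon^d$. By (6) and (8), every displayed term is $\mathcal O(1)$. It is then $\mathcal O(\epsilon^3)$, because $1\le\epsilon^3W^{30}$.

Now let $W\le\epsilon^{-1/10}$, and write points of the chart as $\epsilon h$. By (8), the complement of $\{|h|\le\epsilon^{-1/5}\}$ contributes $O(\exp(-c_0\epsilon^{-2/5}))$. The same holds for the Gaussian integrals below. This is negligible, because $q(x+S_1)\ge c_0\exp(-C\epsilon^{-1/5})$.

For $|h|\le\epsilon^{-1/5}$ we have $\epsilon W(1+|h|)^3=o(1)$. Taylor's theorem gives
$$\begin{aligned}e^{(\Lambda+\omega)(\epsilon h)}={}&(2\pi)^{d/2}e^{-V(\theta)+|S|^2/2}\,\phi_d(h-S)\\&\times\Big[1+\epsilon A+\epsilon^2\big(B+\tfrac12A^2\big)+O\big(\epsilon^3W^3(1+|h|)^9\big)\Big].\end{aligned}$$

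If $\rho(\theta)\le\rho_0/2$, then $\chi=1$ on this region. Integrate, using $\langle|h|^k\rangle\le C_kW^k$ from (6). Then expand the logarithm, which is allowed since $\epsilon W^4=o(1)$.

If $\rho(\theta)>\rho_0/2$, write
$$d\mu=e^{-V}dv+\chi e^{-V}\mathcal J\,d\sigma\,(dm_\epsilon-d\rho).$$
The first part gives the stated formula with $q\equiv1$. The second vanishes near $\theta$ unless $\rho(\theta)\le3\rho_0$. In that case expand $\chi$ as well. The relative contribution of the second part is then $\mathcal O(\epsilon^3)$ plus finitely many terms $\mathcal O(1)\,(q-\Phi)^{(k)}(x+S_1)$. Since $x\ge\rho_0/(2\epsilon)$, (7) shows that these terms are $\mathcal O(\epsilon^3)$. So are $\psi(x+S_1)$ and the $q_k(x+S_1)$, and the formula follows from (9). ∎

The converse needs a statistic that imitates $x+S_1$. We use a one-step estimator in the style of Le Cam. Let $\hat\theta$ be a measurable maximum likelihood estimator on $\Theta$, and put
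$$\hat x=\rho(\hat\theta)/\epsilon,\qquad \hat\tau=(1+\hat x)^{-2},\qquad \hat y=\hat x+\epsilon\,\chi(\hat\theta)\,\partial_\rho\Lambda(\hat\theta).$$
These are functions of the outputs alone, because derivatives of $\Lambda$ do not involve $\theta$.

**Lemma 7.** We have $\operatorname{dist}(\hat\theta,\theta)\le C\epsilon W$ and $c_0\tau\le\mathbb E_\theta\hat\tau\le C\tau$. For smooth $F$ and tame $f$,
$$F(\hat\theta)f(\hat y)=F(\theta)f(x+S_1)+\mathcal O(\epsilon\tau).$$

*Proof.* The first claim follows from $\Lambda(\hat\theta)\ge0$ and (8). With (4) it gives $|\hat x-x|+|\hat y-x|\le CW$. Thus $(CW)^{-2}\le\hat\tau/\tau\le(CW)^2$, which gives the second claim.

If $\rho(\theta)>\rho_0/2$ or $W>\epsilon^{-1/10}$, both products in the last claim are $\mathcal O(\epsilon\tau)$ by (7). Otherwise write $\hat\theta=\epsilon\hat h$ in the chart. Then $\hat x=x+\hat h_1$ and $\epsilon\,\partial_\rho\Lambda(\hat\theta)=S_1-\hat h_1+\mathcal O(\epsilon)$. Hence $\hat y=x+S_1+\mathcal O(\epsilon)$. The mean value theorem and (7) finish the proof. ∎

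## 5. The divergence at every input

We use Lindeberg's replacement method, which also applies to lattice outputs. Let $X$ be $\epsilon$ times a sum of $n$ centered i.i.d. vectors with bounded moments of all orders and third moments $M_{ijk}$. Let $X^\circ$ be centered Gaussian with the same covariance. If $F$ and its derivatives through order six are bounded by $\delta(1+|z|)^C$, then
$$\mathbb EF(X)=\mathbb EF(X^\circ)+\frac\epsilon6M_{ijk}\,\mathbb E\,\partial_{ijk}F(X^\circ)+O(\delta\epsilon^2). \tag{10}$$
To see this, replace the summands by Gaussians one at a time. By Taylor's theorem, each step contributes $\frac16\epsilon^3M_{ijk}\mathbb E\,\partial_{ijk}F(X')+O(\delta\epsilon^4)$, where $X'$ is the sum of the other terms. The same replacement argument shows that $\mathbb E\,\partial_{ijk}F(X')=\mathbb E\,\partial_{ijk}F(X^\circ)+O(\delta\epsilon)$.

Define
$$\mathcal R(\theta)=D(\mathbb P_\theta\|\mathbb P_\mu)-b_n-V(\theta).$$

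**Proposition 8.** For any profile,
$$\mathcal R(\theta)=-u(x)-\epsilon(\phi*f_\theta)(x)-\epsilon^2a(\theta)+O(\epsilon^2\tau+\epsilon^3),$$
where
$$f_\theta=\chi(\theta)\Big[\omega_1\psi'+\frac{T_{111}}{12}\big(3\psi'\psi''+(\psi')^3\big)\Big],$$
$$a=-\frac{\mathrm{Scal}}2+\frac{\gamma^2}4+\frac{|T|^2}{24}+\frac{|\nabla V|^2}2-\Delta V.$$
Here $\omega_1=\partial_\rho(\log\mathcal J-V)$ and $T_{111}=T(\nabla\rho,\nabla\rho,\nabla\rho)$ are smooth functions of $\theta$ on the support of $\chi$.

*Proof.* Take expectations in Lemma 6, and use $\mathbb E|S|^2=d$, (7) and (9). This gives $-\mathcal R=E_\partial+E_0+O(\epsilon^2\tau+\epsilon^3)$, where
$$E_\partial=\mathbb E\psi(x+S_1)+\epsilon\sum_{k=1}^3\frac1{k!}\mathbb E\Big[q_k(x+S_1)\,\overline{\partial_1^kA}\Big],$$
$$E_0=\epsilon\,\mathbb E\overline A+\epsilon^2\,\mathbb E\Big[\overline B+\tfrac12\big(\overline{A^2}-\overline A^{\,2}\big)\Big].$$

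**The boundary part.** If $\rho(\theta)>\rho_0/2$, then $E_\partial$, $u(x)$ and $(\phi*f_\theta)(x)$ are all $O(\epsilon^3)$. So assume $\rho(\theta)\le\rho_0/2$.

Put $\Gamma_{ij,k}=\mathbb E\,\ell_{ij}\ell_k$. Differentiating $g_{ij}=-\mathbb E\,\ell_{ij}=\mathbb E\,\ell_i\ell_j$ gives
$$\partial_kg_{ij}=K_{ijk}-\Gamma_{ij,k}=\Gamma_{ik,j}+\Gamma_{jk,i}+T_{ijk}. \tag{11}$$
Since $g_{1j}$ is constant, $\Gamma_{1j,k}=K_{1jk}$ and $K_{111}=-T_{111}/2$. We have
$$\overline{\partial_1A}=\omega_1+S_{1j}S_j-\tfrac12K_{1jk}(S_jS_k+\delta_{jk}),$$
$$\overline{\partial_1^2A}=S_{11}-K_{11k}S_k,\qquad \overline{\partial_1^3A}=-K_{111}.$$

By (7) and (10), we may treat $(S_i,S_{ij})$ as Gaussian in the second term of $E_\partial$, at a cost $O(\epsilon^2\tau)$. Then $\mathbb E[S_{1j}\mid S]=K_{1jk}S_k$. Conditionally on $S_1$, the three quantities above have means
$$\omega_1-\tfrac14T_{111}(S_1^2-1),\qquad 0,\qquad \tfrac12T_{111}.$$
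Gaussian integration by parts turns the factor $S_1^2-1$ into two derivatives of $q_1=\psi'$. For the first term of $E_\partial$, (10) gives
$$\mathbb E\psi(x+S_1)=u(x)+\tfrac\epsilon6T_{111}(\phi*\psi''')(x)+O(\epsilon^2\tau).$$
The coefficient of $\epsilon$ in $E_\partial$ is therefore the convolution of $\phi$ with
$$\omega_1\psi'+T_{111}\big(\tfrac16\psi'''-\tfrac14\psi'''+\tfrac1{12}q_3\big).$$
This function is $f_\theta$, since $q_3=\psi'''+3\psi'\psi''+(\psi')^3$.

**The interior part.** The quantity $\overline A$ is an odd cubic polynomial in $(S_i,S_{ij})$. So (10) gives $E_0=\epsilon^2\tilde a+O(\epsilon^3)$, where $\tilde a$ depends continuously on $\theta$ and on the chart.

At a fixed interior point, the proof of Lemma 6 for $\mu=e^{-V}v$ works in any chart with $g(0)=I$. For that measure it gives $\tilde a=-\lim n\mathcal R(\theta)$. Thus $\tilde a$ is independent of the chart. By continuity it suffices to prove $\tilde a=a$ at interior points, in a convenient chart.

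Use the coordinates
$$\theta'\mapsto\mathbb E_\theta\big[(\ell(\theta',Y)-\ell(\theta,Y))\,\ell_k(\theta,Y)\big],\qquad k=1,\dots,d.$$
Their Jacobian at $\theta$ is the identity. In the new chart this expectation is linear, so all derivatives of $\ell$ of order at least two at $0$ are orthogonal to the scores. Consequently $N_{ij}=\ell_{ij}+\delta_{ij}$, and (11) gives $K_{ijk}=\partial_kg_{ij}=T_{ijk}$. In the Gaussian approximation, $S$ is independent of $(S_{ij},S_{ijk})$.

Put
$$t_k=T_{iik},\qquad \alpha_1=\mathbb E\,N_{ii}(N_{jj}+\ell_j\ell_j),\qquad \alpha_2=\mathbb E\,N_{ij}\ell_i\ell_j.$$
Differentiating $g_{ii}=-\mathbb E\,\ell_{ii}$ twice gives $\partial_k\partial_kg_{ii}=K_{iikk}-\alpha_1$. Since $\omega=\frac12\log\det g-V$,
$$\omega_k=\tfrac12t_k-V_k,\qquad \omega_{kk}=\tfrac12(K_{iikk}-\alpha_1-|T|^2)-V_{kk}.$$
Direct calculation now gives
$$\mathbb E\overline A=\epsilon\big(\tfrac12\alpha_2-\tfrac16|T|^2\big),\qquad \mathbb E\overline B=\omega_{kk}-\tfrac12K_{iikk}+O(\epsilon).$$

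The Hermite expansion gives $\overline{A^2}-\overline A^{\,2}=\sum_{k=1}^3|\overline{\nabla^kA}|^2/k!$. Here
$$\overline{\partial_iA}=-(V_i+\tfrac12t_i)+S_{ij}S_j-\tfrac12T_{ijk}(S_jS_k-\delta_{jk}),$$
$$\overline{\partial_{ij}A}=S_{ij}-T_{ijk}S_k,\qquad \partial_{ijk}A=-T_{ijk}.$$
Up to $O(\epsilon)$, the expectation of $\overline{A^2}-\overline A^{\,2}$ is therefore
$$\big(|\nabla V+\tfrac12t|^2+\gamma^2+\tfrac12|T|^2\big)+\tfrac12(\gamma^2+|T|^2)+\tfrac16|T|^2.$$
The Christoffel symbols at $0$ are $T_{ijk}/2$, so $\Delta V=V_{kk}-\frac12t_kV_k$. Adding the terms,
$$\tilde a=\tfrac12(\alpha_2-\alpha_1)+\tfrac34\gamma^2-\tfrac1{12}|T|^2+\tfrac18|t|^2+\tfrac12|\nabla V|^2-\Delta V.$$

Finally, $\theta\mapsto2\sqrt{p_\theta}$ is an isometric immersion into $L^2$. Its second fundamental form is
$$\mathrm{II}_{ij}=\sqrt{p_\theta}\,\big(N_{ij}-\delta_{ij}+\tfrac12\ell_i\ell_j-\tfrac12T_{ijk}\ell_k\big).$$
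The Gauss equation gives
$$\mathrm{Scal}=(\mathrm{II}_{ii},\mathrm{II}_{jj})-(\mathrm{II}_{ij},\mathrm{II}_{ij})=\alpha_1-\alpha_2-\gamma^2+\tfrac14(|T|^2-|t|^2).$$
Substituting this gives $\tilde a=a$. ∎

*Remark.* For the Lebesgue profile, $\mathcal R\to-\int\phi\log\Phi=1$ at boundary points. So the pointwise Clarke–Barron expansion is not uniform up to the boundary of the prior's support, although it is quoted that way in the appendix of [1]. We do not use that statement.

## 6. Proof of Theorem 1

For any profile, the probability measure $w=\mu/|\mu|$ satisfies exactly
$$I_n(w)-\int V\,dw=b_n+\log|\mu|+\frac1{|\mu|}\int\mathcal R\,d\mu. \tag{12}$$
In this section $m$ is an equilibrium. By (2), (3) and (7),
$$u(x)\ge0,\qquad \int u(x)\,d\mu=O(\epsilon^k)\ \text{ for every }k. \tag{13}$$

**Step 1: the value of (12).** We have $\int q\psi'=1$, and integration by parts gives $\int q\psi'\psi''=-\zeta/2$. Hence, at a boundary point $s$,
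$$\int\phi*f_s\,dm=\int f_s\,q\,dy=\omega_1-\frac\zeta{24}T_{111}=\partial_\nu V-H+\frac\zeta{24}T(\nu,\nu,\nu).$$
Proposition 8, Lemma 5 and (13) give
$$\int\mathcal R\,d\mu=-\epsilon^2\int ae^{-V}dv+\epsilon^2\int_{\partial\Theta}e^{-V}\Big(H-\partial_\nu V-\frac\zeta{24}T(\nu,\nu,\nu)\Big)d\sigma+O(\epsilon^3),$$
$$|\mu|=Z_0+\epsilon Z_1+\epsilon^2\beta\int_{\partial\Theta}e^{-V}(H-\partial_\nu V)\,d\sigma+O(\epsilon^3).$$
By Green's formula,
$$\int e^{-V}\Delta V\,dv=\int e^{-V}|\nabla V|^2dv+\int_{\partial\Theta}e^{-V}\partial_\nu V\,d\sigma.$$
The two coefficients of $\epsilon^2$ therefore add up to $Z_2$, and
$$I_n(w)-\int V\,dw=b_n+\log(Z_0+\epsilon Z_1+\epsilon^2Z_2)+O(\epsilon^3). \tag{14}$$

**Step 2: the converse.** Let $U$ be a bounded statistic and $dQ=e^Ud\mathbb P_\mu$. For every input $w'$, the standard duality bound $I_n(w')\le\int D(\mathbb P_\theta\|Q/|Q|)\,dw'$ gives
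$$I_n(w')-\int V\,dw'\le b_n+\log|Q|+\sup_\theta\big(\mathcal R(\theta)-\mathbb E_\theta U\big). \tag{15}$$
We choose $U$ to cancel the terms of orders $\epsilon$ and $\epsilon^2$ in Proposition 8. For a constant $M$, let
$$U_0=-\epsilon f_{\hat\theta}(\hat y)-\epsilon^2a(\hat\theta)+M\epsilon^2\hat\tau,$$
and let $U$ be $U_0$ clipped to $[-1,1]$.

By Lemma 7 and (7), $U_0=\mathcal O(\epsilon\tau+\epsilon^2)$. Therefore
$$|U-U_0|\le|U_0|^3=\mathcal O(\epsilon^3),\qquad \mathbb E_\theta U^2=O(\epsilon^2\tau+\epsilon^4).$$
Lemma 7, (10) and Proposition 8 give
$$\mathbb E_\theta U=\mathcal R(\theta)+u(x)+M\epsilon^2\,\mathbb E_\theta\hat\tau+O(\epsilon^2\tau)+O_M(\epsilon^3), \tag{16}$$
where the constant in $O(\epsilon^2\tau)$ does not depend on $M$.

Since $\mathbb E_\theta\hat\tau\ge c_0\tau$, we can fix $M$ so that the term containing it dominates that error. As $u(x)\ge0$, the supremum in (15) is then at most $C\epsilon^3$.

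Next, $e^U\le1+U+U^2$. Using (13), (16) and $\int\tau\,d\mu=O(\epsilon)$, we get
$$|Q|=\int\mathbb E_\theta e^U\,d\mu\le|\mu|+\int\mathcal R\,d\mu+C\epsilon^3.$$
Comparing (15) with (12) now yields
$$\sup_{w'}\Big(I_n(w')-\int V\,dw'\Big)\le I_n(w)-\int V\,dw+C\epsilon^3. \tag{17}$$

**Step 3: the constraint.** Take $V=\lambda(c-P)$. The slack $P-\int c\,dw$ is continuous and nondecreasing in $\lambda$. By Lemma 5 it equals
$$L_0'(\lambda)+\epsilon L_1'(\lambda)+O(\epsilon^2),$$
uniformly for bounded $\lambda$. Since $P>\min c$, the number $\lambda^*$ is finite.

If $L_0'(0)>0$, then $\lambda_n=0$ for large $n$. Otherwise $c$ is nonconstant and $L_0'(\lambda^*)=0$. In that case $L_0''>0$, because it is the variance of $c$ under the tilted Jeffreys prior, and so
$$\lambda_n=\lambda^*+\epsilon\xi+O(\epsilon^2).$$

For $V=\lambda_n(c-P)$ we have $\int V\,dw_n=0$, while $\int V\,dw'\le0$ for every feasible $w'$. Thus (17) gives
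$$I_n(w_n)\le C_n(P)\le I_n(w_n)+C\epsilon^3.$$
By (14),
$$I_n(w_n)=b_n+L_0(\lambda_n)+\epsilon L_1(\lambda_n)+\epsilon^2L_2(\lambda_n)+O(\epsilon^3).$$
Expanding at $\lambda^*$ and using $\xi L_1'=-\xi^2L_0''$ proves the formula.

**Step 4: sharpness.** Take $p_\theta=N(\theta,1)$, $\Theta=[0,1]$ and $V=0$. Here $\Lambda(\epsilon h)=Sh-h^2/2$ exactly, and $S$ is exactly Gaussian. The only Taylor remainder in Lemma 6 comes from $\chi$. Expanding $\chi$ one order further gives $\mathcal R=-u(x)+O(\epsilon^4)$.

The proof of Lemma 5 gives $|\mu|=1+2\kappa\epsilon+O(\epsilon^4)$, because $\varphi$ can be taken constant near $0$. By (12), and by (15) with $U=0$,
$$C_n=b_n+\log(1+2\kappa\epsilon)+O(\epsilon^4).$$
We show next that $\kappa>0$, so the coefficient of $\epsilon^3$ is nonzero. ∎

## 7. Proof of Theorem 2

**(a)** Let $\tilde m$ be any profile and $\tilde q=\phi*\tilde m$. Then (12), Proposition 8 and Lemma 5 give
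$$I_n(w)-\int V\,dw=b_n+\log Z_0+\frac{\epsilon}{Z_0}\int_{\partial\Theta}e^{-V}d\sigma\int(\tilde q-\Phi-\tilde q\log\tilde q)\,dy+O(\epsilon^2).$$
The tilted Jeffreys prior corresponds to $\tilde q=\Phi$, for which the last integral is $\kappa_0$. This gives the stated loss.

By (14) and (17), the last integral is always at most $\kappa$. Add an atom of mass $\alpha>0$ at $0$ to the Lebesgue profile, so that $\tilde q=\Phi+\alpha\phi$. We have $\int\phi\log\Phi=-1$, and integration by parts gives
$$\int\frac{\phi^2}{\Phi}=\int y\,\phi\log\Phi=\kappa_0.$$
The inequality $(1+z)\log(1+z)\le z+z^2/2$, applied with $z=\alpha\phi/\Phi\ge0$, yields
$$\kappa\ge\kappa_0+\alpha-\tfrac12\alpha^2\kappa_0.$$
Take $\alpha=1/\kappa_0$.

**(b)** The average of $w_n$ and $w_n'$ is feasible. Hence
$$I_n\big(\tfrac12(w_n+w_n')\big)-\tfrac12I_n(w_n)-\tfrac12I_n(w_n')=o(\epsilon).$$
The left side is the Jensen–Shannon divergence between the two output laws. Their squared Hellinger distance is therefore $o(\epsilon)$. For any statistic $0\le U\le C$, the triangle inequality in $L^2$ gives
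$$\big|(\mathbb E_{w_n'}U)^{1/2}-(\mathbb E_{w_n}U)^{1/2}\big|=o(\epsilon^{1/2}). \tag{18}$$
Taking $U=\hat\tau$ and using Lemmas 5 and 7 shows that $\int\tau\,dw_n'=O(\epsilon)$.

Now take $U=F(\hat\theta)f(\hat y)$, with $F\ge0$ smooth and $0\le f\in C_c^\infty(\mathbb R)$. By Lemma 7 and (10),
$$\mathbb E_\theta U=F(\theta)(\phi*f)(x)+O(\epsilon\tau).$$
Let $m_n'$ be the image of $\epsilon^{-1}Fw_n'$ under $\theta\mapsto x$. Put $c_F=Z_0^{-1}\int_{\partial\Theta}Fe^{-\lambda^*(c-P)}d\sigma$. By (18) and Lemma 5,
$$\sup_n\int(1+x)^{-2}dm_n'<\infty,\qquad \int\phi*f\,dm_n'\to c_F\int\phi*f\,dm.$$
Every vague limit $m'$ is thus tempered and satisfies $\phi*m'=c_F\,\phi*m$. The Fourier transform of $\phi$ has no zeros, so $m'=c_Fm$. Linearity and uniform approximation extend the result to continuous $F$.

Applying (b) to the inputs built from a second equilibrium shows that the equilibrium is unique.

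**(c)** Suppose that (b) applies with $w_n'=w$ for all $n$. Take $F=1$, and compare $n$ with $j^2n$ for a positive integer $j$. This gives $j\int f(jx)\,dm=\int f\,dm$, and hence $m([0,jx])=j\,m([0,x])$. So $m$ is a multiple of Lebesgue measure. As $q\to1$, this forces $q=\Phi$ and $\kappa=0$, contradicting (a). ∎

## 8. Proof of Theorem 3

Lemmas 6 and 7 use only (4), the stated properties of $K$, and the moment bounds (D1). They therefore remain valid. With (D2), they give
$$-\mathcal R=\mathbb E\psi(x+S_1)+\epsilon\,\mathbb E\overline A+O(\epsilon\tau)+o(\epsilon).$$

By (D1)–(D3), every limit law of $(S_i,S_{ij})$ is centered Gaussian with $S\sim N(0,I)$, and moments converge along the corresponding subsequence. Since $\overline A$ is an odd polynomial, $\mathbb E\overline A\to0$ uniformly in $\theta$.

By (7), the functions $z\mapsto(1+x)^2\psi(x+z)$, $x\ge0$, and their first derivatives have a common polynomial bound. Hence $\mathbb E\psi(x+S_1)=u(x)+o(\tau)$ uniformly. So for some $\eta_n\to0$,
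$$|\mathcal R+u(x)|\le\eta_n(\tau+\epsilon).$$

By (13), the right side of (12) is $b_n+\log|\mu|+o(\epsilon)$. In (15), take $U=M\eta_n\hat\tau$ with $M$ large. The supremum is then at most $\eta_n\epsilon$, and $|Q|\le|\mu|+C\eta_n\epsilon$. So the upper and lower bounds agree to $o(\epsilon)$. Lemma 5 and Step 3 of Section 6 finish the proof. ∎

**Correlated fading.** Theorem 3 applies to the first correlated model of [1, §VI], under a mixing condition. Suppose that:

- the antenna states are stationary, independent of the input, and known to the receiver;
- given the states, the outputs are independent, each drawn from one fixed channel that depends on its own state;
- the single-antenna family of state–output pairs satisfies (A2) and (A3);
- the strong mixing coefficients $\alpha(j)$ of the states decay faster than every power.

Take $K$ and $g$ from one antenna. The scores are conditionally centered and conditionally independent, so the Fisher information is exactly $ng$. This is (D2).

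The state–output pairs inherit the mixing bound. Davydov's inequality [13] states that $|\mathrm{Cov}(X,X')|\le C\alpha(j)^{1/2}\|X\|_4\|X'\|_4$ across a gap of length $j$. It bounds a joint cumulant of the summands of $G$, or of its derivatives, by $C\alpha(j)^{1/2}$, where $j$ is the largest gap between consecutive indices. There are $O(n(1+j)^{k-1})$ such $k$-tuples of indices. So the cumulants of order $k\ge2$ of $G$ and its derivatives are $O(n^{1-k/2})$, uniformly. This gives (D3) and, by Sobolev embedding, (D1).

Such correlation therefore changes neither the constant term nor the $n^{-1/2}$ term of capacity.

## 9. Examples

Assumptions (A1)–(A3) hold for the following models of [1]:

- AWGN with clipping, quantization or bounded dithering;
- MIMO with imperfect CSI, when the channel estimate has all moments and a nonsingular second-moment matrix;
- Poisson channels with bounded nonzero gain and with background intensity in a compact subset of $(0,\infty)$;
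- energy detection and noncoherent fading, parameterized by the input energy.

In each case the derivatives of $\ell$ are bounded by polynomials in the output, which gives (A2). The mean of a simple statistic is an injective immersion in $\theta$, which gives (A3). The statistic is the output, its energy, or its product with the conjugate channel estimate.

Here are two explicit cases, with peak amplitude $A_0$ and no average constraint.

**One-bit receivers.** The Fisher arclength is $s=2\arcsin\sqrt{\Phi(\theta)}$. It ranges over $[s_0,\pi-s_0]$, where $s_0=2\arcsin\sqrt{\Phi(-A_0)}$. Here $T=2\cot s$ and $\mathrm{Scal}=\gamma=H=0$. Therefore
$$C_n=\frac12\log\frac n{2\pi e}+\log\Big(\pi-2s_0+\frac{2\kappa}{\sqrt n}+\frac{\pi-2s_0+(\zeta-2)\cot s_0}{6n}\Big)+O(n^{-3/2}).$$

**The unit-noise Gaussian channel on a ball in $\mathbb R^d$.** Put $R=A_0\sqrt n$, and let $B_R$ be the ball of radius $R$. Then
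$$C_n=\log\frac{\operatorname{vol}(B_R)}{(2\pi e)^{d/2}}+\log\Big(1+\frac{d\kappa}R+\frac{d(d-1)(1+\beta)}{R^2}\Big)+O(R^{-3}).$$

## References

1. S. Yang and R. Combes, *From Bayesian asymptotics to general large-scale MIMO capacity*, arXiv:2504.13325.
2. B. Clarke and A. Barron, *Jeffreys' prior is asymptotically least favorable under entropy risk*, J. Statist. Plann. Inference 41 (1994).
3. Q. Xie and A. Barron, *Minimax redundancy for the class of memoryless sources*, IEEE Trans. Inform. Theory 43 (1997).
4. J. Takeuchi and A. Barron, *Asymptotically minimax regret by Bayes mixtures*, arXiv:2406.17929.
5. A. Favano, M. Baniasadi, I. Zieder, L. Barletta and A. Dytso, *The binomial channel: on capacity, optimal inputs, and beta-binomial approximation*, arXiv:2607.02683.
6. A. Thangaraj, G. Kramer and G. Böcherer, *Capacity bounds for discrete-time, amplitude-constrained, additive white Gaussian noise channels*, arXiv:1511.08742.
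7. L. Fan, J. Zou, J. Gao and J. Wang, *Support transitions and the high-amplitude counting law for the peak-constrained scalar Gaussian channel*, arXiv:2612.08808.
8. *Universality of support transitions and counting laws for Sibson mutual information over the peak-constrained scalar Gaussian channel*, arXiv:2612.13487.
9. *Capacity, optimal inputs, and support transitions for the peak-constrained discrete-time Poisson channel*, arXiv:2612.15358.
10. J. Hartigan, *The maximum likelihood prior*, Ann. Statist. 26 (1998).
11. M. Aslan, *Asymptotically minimax Bayes predictive densities*, Ann. Statist. 34 (2006).
12. J. G. Smith, *The information capacity of amplitude- and variance-constrained scalar Gaussian channels*, Inform. Control 18 (1971).
13. Yu. Davydov, *Convergence of distributions generated by stationary stochastic processes*, Theory Probab. Appl. 13 (1968).
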